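\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}\newcommand{\cX}{\mathcal X}
\newcommand{\hO}{\widehat{\mathcal O}}\newcommand{\hA}{\widehat A}
\newcommand{\fo}{\mathfrak o}\newcommand{\g}{\mathfrak g}\newcommand{\dv}{\mathbf d}
\newcommand{\dS}{/\!\!/}
\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Mat}{Mat}\DeclareMathOperator{\Lie}{Lie}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
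\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The De Concini--Kac--Procesi property\\ for quantizations with a quantum Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the divisibility conjectured by De Concini, Kac and Procesi for quantum groups is a general consequence of the quantum Frobenius. Consider a filtered quantization with a quantum Frobenius and with algebraic symplectic leaves, at a root of unity of large prime order $\ell$. Then every module over a leaf of dimension $2d$ has dimension divisible by $\ell^d$. The bound on $\ell$ is uniform over all leaves, and the variety may be singular. In particular the Azumaya property on an open leaf is automatic.

As applications we obtain the divisibility at every point of the character variety of a closed surface, and of the multiplicative quiver varieties of a quiver without loops. The proof moves a point along its leaf until it has good $\ell$-adic reduction. This is possible because the quantum Frobenius makes the symplectic forms of the leaves invariant under the Cartier operator.
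\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns representations of quantum algebras at a root of unity $q$ of order $\ell$. Such an algebra $A_q$ is typically finite over a central copy of the coordinate ring of its classical limit $X$, embedded by a \emph{quantum Frobenius}. Its simple modules are then the simple modules of the finite-dimensional fibers $A_q(x)$, for $x\in X$. Write $2d(x)$ for the dimension of the symplectic leaf through $x$. We say that $A_q$ has the \emph{De Concini--Kac--Procesi (DKP) property} at $x$ if
\[
\ell^{d(x)}\ \text{ divides the dimension of every finite-dimensional $A_q(x)$-module.}
\]
On an open leaf this amounts to the Azumaya property. On the other leaves it is the natural replacement for that property. Our main result derives it, on all leaves at once, from the formal properties of the quantum Frobenius.

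\subsection{Quantum groups}

De Concini, Kac and Procesi conjectured the property for quantized enveloping algebras \cite{DKP}. It is the analogue of the Kac--Weisfeiler conjecture for modular Lie algebras, proved by Premet \cite{Pr}. For the quantum conjecture see Kremnizer \cite{Kr} and Sevostyanov \cite{Sev}. The dimensions of simple modules were related to symplectic leaves for quantized function algebras in \cite{DL,DP}, and for quantum solvable algebras by Panov \cite{Pa}. Quantum symmetric spaces are studied in \cite{SZ}. These works use the particular structure of each family, such as flag varieties, $W$-algebras or stratifications by quantum tori.

\subsection{Character varieties and multiplicative quiver varieties}

For quantized moduli spaces, attention has centered on the open leaf. The unicity theorem of \cite{FKL} says that Kauffman bracket skein algebras are generically Azumaya. Ganev, Jordan and Safronov \cite{GJS} constructed the quantum Frobenius for quantum character varieties \cite{BBJ} and for quantized multiplicative quiver varieties \cite{Jo}. They proved the Azumaya property on the good and stable loci, by computing one fiber and propagating it with the Poisson orders of Brown and Gordon \cite{BG}. For recent results on centers and generic representations see \cite{BFR,Div}. Propagation does not pass from one leaf to another, so it gives no information on the singular strata.

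\subsection{Main results: examples and applications}

We use the quantum Hamiltonian reductions of \cite{GJS}, regarded as algebras over the classical ones.

\begin{theorem}\label{thm:char}
Let $G$ be a simple algebraic group and $S$ a closed oriented surface of genus $g\geq1$. For all sufficiently large primes $\ell$, the quantum $G$-character variety of $S$ has the DKP property at every point.
\end{theorem}

\begin{theorem}\label{thm:quiver}
Let $Q$ be a quiver without loops and $\dv$ a dimension vector. There is an integer $N\geq1$, depending only on $(Q,\dv)$, with the following properties.
\begin{enumerate}
\item For every prime $\ell\nmid N$ and every moment map parameter, the quantized affine multiplicative quiver variety has the DKP property at every point.
\item For every $\ell>1$ prime to $N$, the algebra $\mathcal D_q(\Mat(Q,\dv))$ has the DKP property at every point where the multiplicative moment map is defined.
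\end{enumerate}
\end{theorem}

For example, take an $\mathrm{SL}_n$-local system whose distinct irreducible summands have ranks $n_1,\dots,n_r$. Over it, all dimensions are divisible by $\ell^d$, where $d=\sum_i(1+(g-1)n_i^2)-g$.

\subsection{Main results: methods and general results}

A \emph{filtered quantization} is a filtered algebra $A$ over $\Z[1/N_0][t^{\pm1}]$ which is commutative at $t=1$, subject to flatness and finiteness conditions. A \emph{quantum Frobenius of prime level $p$} is a central embedding of the classical algebra at a $p$-th root of unity. It is required to be Poisson up to a scalar, and to lift the $p$-th power map. Section \ref{sec:def} gives the precise definitions, including composite levels. We say that $A$ is \emph{power-generated} if the Frobenius is given by $u\mapsto u^\ell$ on a fixed set of generators.

\begin{theorem}\label{thm:main}
Let $A$ be a filtered quantization of $X$. Let $X^\circ\subset X$ be a constructible set each of whose points lies on an algebraic leaf. There is an integer $N\geq1$ with the following property. Suppose that $\ell>1$ is prime to $N$ and that $A$ has a quantum Frobenius of level $\ell$. If $\ell$ is squarefree, or if $A$ is power-generated, then $A_q$ has the DKP property at every point of $X^\circ$.
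\end{theorem}

\begin{cor}\label{cor:azumaya}
Suppose that $X$ is irreducible of dimension $2n$ and has an open leaf $X^\circ$. For $\ell$ as in Theorem \ref{thm:main}, the algebra $A_q$ is Azumaya of degree $\ell^n$ over $X^\circ$.
\end{cor}

Thus no fiber has to be computed in order to prove a unicity theorem. The proof has two parts.

\paragraph{Infinitesimal symmetries.}
Let $V$ be a simple module and $p$ a prime dividing $\ell$. If the central character of $V$ is $p$-integral, then the image of $A$ is a lattice in $\End V$. Divided commutators give derivations of the reduction of this lattice. If the Poisson rank modulo $p$ is $2d$, they force $p^{2d}$ to divide $(\dim V)^2$. The use of Poisson degenerations to prove divisibility in characteristic $p$ goes back to Premet and Skryabin \cite{PS}; see also Tikaradze \cite{Ti}. The comparison of $p$-th roots of unity with characteristic $p$ is Lusztig's.

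\paragraph{Good reduction of leaves.}
Leaves come in continuous families. For a fixed $p$, a leaf may have no integral point, or may be $p$-adically close to a degenerate member of its family. So the first step alone does not give a bound on $p$ that works for all leaves. We show that the quantum Frobenius implies the identity
\begin{equation}\label{eq:mult}
H_f^p=f^{p-1}H_f+H_b \pmod p
\end{equation}
for Hamiltonian vector fields, with $b$ depending on $f$. This is a multiplicative counterpart of the restricted structures of Bezrukavnikov and Kaledin \cite{BK}. It makes the symplectic form of each leaf invariant under the Cartier operator. As a result, every limit of leaves in a projective compactification of $X$ retains its Poisson rank. Properness of the Hilbert scheme then gives the uniform bound.

\begin{rmk}
Some primes must be excluded: the quantum torus $xy=t^pyx$ is commutative at a $p$-th root of unity. We do not compute $N$. For algebras that are not power-generated, such as the Hamiltonian reductions above, we do not prove the DKP property when $\ell$ has a repeated prime factor. We also do not address the existence of modules of dimension exactly $\ell^{d(x)}$.
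\end{rmk}

\subsection{Outline}

Section \ref{sec:poisson} is commutative, and proves that leaves have good reduction (Proposition \ref{prop:good}). Section \ref{sec:frob} proves divisibility at points of good reduction (Proposition \ref{prop:local}), and deduces the general results. Section \ref{sec:red} passes to invariants under a quantum group. Sections \ref{sec:char} and \ref{sec:quiver} treat the two families of examples.

\section{Multiplicative Poisson structures}\label{sec:poisson}

Fix an even integer $N_0$ and put $\Bbbk=\Z[1/N_0]$. All primes and levels considered below are prime to $N_0$. We write $H_f=\{f,-\}$.

\subsection{Algebraic leaves}\label{sec:leaves}

Let $\cO$ be a Poisson $\Bbbk$-algebra with an exhaustive algebra filtration $\Bbbk=\cO_{\le0}\subset\cO_{\le1}\subset\cdots$. We assume:
\begin{itemize}
\item the successive quotients are free of finite rank, and $\{\cO_{\le i},\cO_{\le j}\}\subset\cO_{\le i+j}$;
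\item the Rees algebra $\hO=\bigoplus_i\cO_{\le i}s^i$ is finitely generated;
\item the scheme $X=\Spec(\cO\otimes\C)$ is reduced.
\end{itemize}
Then $\overline X=\Proj\hO$ is a projective Poisson scheme over $\Bbbk$, and $X$ is open in $\overline X_\C$. Fix an ample line bundle on $\overline X$ in order to define degrees. Fix also homogeneous generators $u_1,\dots,u_e$ of $\hO$, of positive degree. Let $U_d\subset\overline X$ be the open set on which the matrix
\begin{equation}\label{eq:matrix}
\big(u_iu_j\{u_i,u_j\}\big)_{i,j}
\end{equation}
has rank at least $2d$. This makes sense because its minors are homogeneous.

A symplectic leaf of $X$ is \emph{algebraic} if its Zariski closure has the same dimension. That closure is an irreducible Poisson subvariety. Conversely, let $Y$ be an irreducible Poisson subvariety whose dimension and generic rank both equal $2d$. Its singular locus is Poisson and has smaller dimension. So the points of $Y$ of rank $2d$ form a smooth connected open set, which is a single algebraic leaf.

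Let $\mathcal L_{d,\delta}$ be the locus in the Hilbert scheme of $\overline X_\Q$ of geometrically integral Poisson subschemes, of dimension $2d$ and degree at most $\delta$, which contain a point of rank $2d$ with $s\neq0$. Integral subschemes of bounded degree have finitely many Hilbert polynomials. Hence $\mathcal L_{d,\delta}$ is a constructible subset of a projective scheme. Its complex points are the closures of the algebraic leaves of dimension $2d$ and degree at most $\delta$.

\begin{lemma}\label{lem:bounded}
If every point of a constructible set $X^\circ\subset X$ lies on an algebraic leaf, then these leaves have bounded degree.
\end{lemma}
\begin{proof}
The points lying on algebraic leaves of degree at most $\delta$ form a constructible set: it is the union over $d$ of the images of the rank $2d$ loci in the universal families over $\mathcal L_{d,\delta}$. A countable cover of a complex constructible set by constructible subsets has a finite subcover.
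\end{proof}

\subsection{The Cartier operator}

\begin{definition}
The algebra $\cO$ is \emph{multiplicative at $p$} if for every $f\in\cO/p$ there is $b\in\cO/p$ satisfying \eqref{eq:mult}.
\end{definition}

Let $Y\to T$ be a smooth morphism in characteristic $p$. Let $Y'$ be its base change along the Frobenius of $T$. A prime denotes the base change of a function, form or vector field. The relative Cartier operator $C$ takes closed relative forms on $Y$ to relative forms on $Y'$. It is $\cO_T$-linear, kills exact forms, and satisfies $C(f^{p-1}df)=df'$. For a closed form $\alpha$ and a vector field $\xi$ one has \cite[Section 2]{BK}
\begin{equation}\label{eq:cartier}
C\big(\iota_{\xi^p}\alpha-L_\xi^{p-1}\iota_\xi\alpha\big)=\iota_{\xi'}C(\alpha).
\end{equation}

\begin{lemma}\label{lem:nopole}
Suppose that $\cO$ is multiplicative at infinitely many primes. Let $Y\to T$ be a smooth morphism from an irreducible complex variety to a smooth curve, with an $\cO_T$-linear Poisson bracket on $Y$. Let $j\colon Y\dashrightarrow X$ be a rational Poisson map such that $j^*\cO$ generates the field $\C(Y)$ over $\C(T)$. If the bracket is nondegenerate on the generic fiber at its generic point, then it is generically nondegenerate on every component $E$ of every fiber.
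\end{lemma}
\begin{proof}
The inverse of the bracket is a closed rational relative $2$-form $\omega$. The bracket is regular, so it suffices to show that $\omega$ has no pole along $E$. Suppose that it has one. After shrinking, $E$ is cut out by a function $\tau$ on $T$, and
\[
\omega=\tau^{-a}\omega_0,\qquad a>0,
\]
where $\omega_0$ is regular and does not vanish identically on $E$.

Spread these data out over a finitely generated subring of $\C$. For every large prime $p$ we can specialize them to characteristic $p$, keeping all the stated properties. Choose such a $p$ at which $\cO$ is multiplicative.

Let $f\in j^*\cO$ and $\xi=H_f$, with signs chosen so that $\iota_\xi\omega=df$. Identity \eqref{eq:mult} holds on $Y$, because both sides are relative derivations that agree on $j^*\cO$. Hence $\iota_{\xi^p}\omega=f^{p-1}df+db$. Also $L_\xi\,df=0$. So \eqref{eq:cartier} gives
\[
\iota_{\xi'}C(\omega)=df'=\iota_{\xi'}\omega'.
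\]
The fields $\xi$ span the relative tangent space at the generic point, and therefore $C(\omega)=\omega'$. But $C(\omega)=\tau^{-a}C(\omega_0)$ has a pole of order at most $a$, while $\omega'=\tau^{-pa}\omega_0'$ has a pole of order $pa$. This is a contradiction.
\end{proof}

\subsection{Good reduction of leaves}

Let $\fo\subset\C$ be a valuation ring whose residue field $\kappa$ has characteristic $p$. The field $\kappa$ is algebraically closed.

\begin{definition}\label{def:good}
A point $x\in X$ is \emph{$d$-good} for $\fo$ if there is $\lambda\in\C^\times$ with the following two properties. The homomorphism
\[
\widehat x\colon\hO\to\C,\qquad fs^i\mapsto f(x)\lambda^i,
\]
takes values in $\fo$. At its reduction $\bar x\colon\hO\to\kappa$, the matrix \eqref{eq:matrix} has rank at least $2d$.
\end{definition}

We allow $\lambda$ to be a non-unit, so the reduction may lie at infinity.

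\begin{prop}\label{prop:good}
Suppose that $\cO$ is multiplicative at infinitely many primes, and fix $d$ and $\delta$. For all but finitely many $p$, and every $\fo$ of residue characteristic $p$, each algebraic leaf of dimension $2d$ and degree at most $\delta$ contains a $d$-good point.
\end{prop}
\begin{proof}
Let $\mathcal H$ be the closure of $\mathcal L_{d,\delta}$ in the Hilbert scheme of $\overline X$ over $\Bbbk$. It is projective over $\Bbbk$. Write $Y_h$ for the subscheme attached to $h\in\mathcal H$.

\emph{Step 1: $Y_h$ meets $U_d$ for every $h\in\mathcal H(\C)$.}
Choose a smooth pointed curve $(T,0)\to(\mathcal H_\C,h)$ whose generic point maps to $\mathcal L_{d,\delta}$. The induced family is an integral Poisson subscheme of $\overline X\times T$. Its normalization is again Poisson, since in characteristic zero derivations preserve the integral closure \cite{Sei}. After a finite base change of $T$, the normalization has generically reduced fiber over $0$. It is then smooth over $T$ at the generic point of a component $E$ of this fiber.

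By Lemma \ref{lem:nopole}, the variety $E$ is generically symplectic of dimension $2d$. The map $E\to\overline X_\C$ is finite and Poisson. So its image $Y_0\subset Y_h$ is a Poisson subvariety of generic rank $2d$. The field $\C(Y_0)$ is generated by Laurent monomials of degree zero in those $u_i$ that do not vanish on $Y_0$. By the Leibniz rule, the matrix of brackets of these monomials has rank at most that of \eqref{eq:matrix}. Thus $Y_0$ meets $U_d$.

\emph{Step 2: the same holds in almost every characteristic.}
The universal family is flat, so its projection to $\mathcal H$ is open. Hence the set of $h$ with $Y_h\cap U_d=\emptyset$ is closed. By Step 1 and properness, it lies over finitely many primes. Exclude these.

\emph{Step 3: lifting.}
The closure of the given leaf is a complex point of $\mathcal H$. It extends to an $\fo$-point, that is, to a flat subscheme $Y_\fo\subset\overline X_\fo$. By Step 2 the special fiber meets $U_d$. Choose an affine open set $\Spec\Lambda\subset Y_\fo\cap U_d$ that meets the special fiber and lies in a chart $u_i\neq0$.

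The ring $\Lambda$ is a finitely generated $\fo$-algebra and a domain, with $\Lambda\otimes\kappa\neq0$. So its fraction field has a valuation ring that contains $\Lambda$ and dominates $\fo$. Take $0\neq\phi\in\Lambda$ vanishing on the complement of the leaf in $\Spec(\Lambda\otimes\C)$. The generic point is a point over a valued extension of $\C$ at which the generators of $\Lambda$ are integral and $\phi\neq0$. An algebraically closed, nontrivially valued field is existentially closed in every valued extension \cite{Ro}. Hence there is such a point $x$ over $\C$.

This point lies on the leaf and extends to an $\fo$-point of $U_d$. Choose $\lambda$ with $\widehat x(u_i)=1$. For each $j$, a power of $\widehat x(u_j)$ lies in $\fo$, and so $\widehat x(u_j)\in\fo$. Thus $x$ is $d$-good.
\end{proof}

\section{The quantum Frobenius and divisibility}\label{sec:frob}

\subsection{Filtered quantizations}\label{sec:def}

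Put $R=\Bbbk[t^{\pm1}]$ and $R_m=R/\Phi_m$, where $\Phi_m$ is the $m$-th cyclotomic polynomial.

\begin{definition}
A \emph{filtered quantization} is an $R$-algebra $A$ with an exhaustive algebra filtration $R=A_{\le0}\subset A_{\le1}\subset\cdots$ such that:
\begin{itemize}
\item the successive quotients are finitely generated projective $R$-modules;
\item $\cO=A/(t-1)$ is commutative, $\hO$ is finitely generated, and $X=\Spec(\cO\otimes\C)$ is reduced.
\end{itemize}
\end{definition}

The bracket on $\cO$ is induced by $(t-1)^{-1}[-,-]$, so we are in the setting of Section \ref{sec:leaves}. Write $A_m=A/\Phi_m$, and $\hA$ for the Rees algebra. For $q\in\C^\times$, write $A_q$ for the complex specialization at $t=q$. We fix homogeneous lifts $\tilde u_i\in\hA$ of the generators $u_i$, and regard them as part of the data.

\begin{definition}\label{def:frob}
A \emph{quantum Frobenius of level $\ell$} consists of central embeddings of $R_m$-algebras $\Fr_m\colon\cO\otimes R_m\to A_m$, for $m\mid\ell$, with $\Fr_1=\mathrm{id}$ and the following properties.
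\begin{enumerate}
\item[(F1)] $\Fr_m(\cO_{\le i})\subset(A_m)_{\le mi}$. We extend $\Fr_m$ to Rees algebras by $s\mapsto s^m$.
\item[(F2)] If $p$ is prime and $mp\mid\ell$, then $\Fr_{mp}(f)=\Fr_m(f)^p$ in $A/(p,\Phi_m)$ for all $f\in\cO$.
\item[(F3)] There is a nonzero $c_m\in R_m\otimes\Q$ such that, for any lifts $F_1,F_2\in A$ of $\Fr_m(f_1),\Fr_m(f_2)$,
\[
\Phi_m^{-1}[F_1,F_2]=c_m\Fr_m\{f_1,f_2\}\quad\text{in }A_m\otimes\Q.
\]
If $m<\ell$, then $c_m$ is a unit of $R_m[1/m]$.
\item[(F4)] For each prime $p\mid\ell$, every $p$-th power in $A_p$ is congruent modulo $p$ to a central element of $A_p$.
\item[(F5)] If $m<\ell$, then $\hA_m$ is a finite module over $\Fr_m(\hO\otimes R_m)$.
\end{enumerate}
We call $A$ \emph{power-generated} if $\Fr_m(u_i)=\tilde u_i^{\,m}$ for all $i$ and all $m\mid\ell$.
\end{definition}

For prime $\ell$, condition (F5) and the last sentence of (F3) are automatic. So is (F4) in the smooth, generically symplectic case, by Proposition \ref{prop:inv}. Below, $\mathsf L_a$ and $\mathsf R_a$ denote left and right multiplication by $a$.

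\begin{lemma}\label{lem:mult}
Let $p$ be a prime and $\pi=t-1\in R_p$. For every $a\in A_p$, the operator $\ad(a^p)$ is divisible by $\pi^p$. If (F4) holds at $p$, then $\cO$ is multiplicative at $p$.
\end{lemma}
\begin{proof}
We have $A_p/\pi=\cO/p$, and $p=\epsilon\pi^{p-1}$ for a unit $\epsilon\equiv-1\pmod\pi$. Write $\mathsf L_a=\mathsf R_a+\pi\theta_a$. The operator $\theta_a$ commutes with $\mathsf R_a$. It reduces to $H_f$, where $f$ is the class of $a$. The binomial theorem gives
\[
\ad(a^p)=\mathsf L_a^p-\mathsf R_a^p\equiv\pi^p\big(\theta_a^p-\mathsf R_a^{p-1}\theta_a\big)\pmod{\pi^{p+1}}.
\]
If $a^p+pb$ is central, then also $\ad(a^p)=-p\pi\theta_b\equiv\pi^p\theta_b$. Dividing by $\pi^p$ gives \eqref{eq:mult}.
\end{proof}

For the rest of this section, $A$ has a quantum Frobenius of level $\ell>1$, and $q$ is a primitive $\ell$-th root of unity. Given a prime $p\mid\ell$, write
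\[
\ell=mp^k,\qquad p\nmid m,
\]
and fix a valuation ring $\fo\subset\C$ of residue characteristic $p$. It is an $R$-algebra by $t\mapsto q$. The image of $q$ in $\kappa$ has order $m$. Therefore
\begin{equation}\label{eq:units}
\Phi_r(q)\text{ is a unit of $\fo$ unless $r=mp^j$ for some $j\geq0$.}
\end{equation}
By (F2), we have $\Fr_\ell(f)=\Fr_m(f)^{p^k}$ in $\hA\otimes_R\kappa$ for all $f\in\hO$.

\begin{lemma}\label{lem:finite}
The algebra $\hA\otimes_R\fo$ is finite over $\Fr_\ell(\hO\otimes\fo)$. The algebra $A_q$ is finite over $\C[X]$, and its fibers at any two points of a leaf are isomorphic.
\end{lemma}
\begin{proof}
By (F5), the algebra $\hA\otimes_R\kappa$ is finite over the image of $\Fr_m$. It is then finite over the $p^k$-th powers of that image, because $\hO$ is finitely generated. Each graded piece of $\hA\otimes_R\fo$ is finite over $\fo$. So Nakayama's lemma, applied in each degree, proves the first claim.

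Extending scalars to $\C$ and putting $s=1$ shows that $A_q$ is finite over $\C[X]$. By (F3), the derivations $\Phi_\ell^{-1}\ad F$ make it a Poisson order, for a nonzero multiple of the bracket of $X$. The fibers of a Poisson order along a leaf are isomorphic algebras \cite[Theorem 4.2]{BG}.
\end{proof}

\subsection{Infinitesimal symmetries}

The \emph{Euler derivation} of a $\Z/p^k$-graded $\kappa$-algebra multiplies a homogeneous element by its degree.

\begin{lemma}\label{lem:orbit}
Let $B$ be a finite-dimensional $\kappa$-algebra with center $Z$. Let $D_1,\dots,D_r$ be derivations of $B$ which define linearly independent tangent vectors at every point of $\Spec Z$.
\begin{enumerate}
\item The dimension of $B$ is divisible by $p^r$.
\item If each $D_i$ is the Euler derivation of a $\Z/p^k$-grading of $B$, then $\dim B$ is divisible by $p^{kr}$.
\end{enumerate}
The gradings in (2) need not be compatible with one another.
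\end{lemma}
\begin{proof}
In case (1) put $k=1$. Let $\Gamma$ be the $k$-th Frobenius kernel of the automorphism group scheme of $B$. It is infinitesimal, so it has $p$-power order and preserves each block. We may thus assume that $\Spec Z$ has a single point $z$.

The orbit $\Omega=\Gamma/\Gamma_z$ is a closed subscheme of $\Spec Z$, whose length is a power of $p$. Its ideal $I$ is nilpotent and $\Gamma$-stable. Each $I^jB/I^{j+1}B$ is an equivariant coherent sheaf on the homogeneous space $\Omega$, and is therefore free. So the length of $\Omega$ divides $\dim B$. It remains to bound this length from below.

In case (1), the groups $\Gamma$ and $\Gamma_z$ have height at most one. So the length is $p^c$, where $c=\dim\Lie\Gamma-\dim\Lie\Gamma_z$. The derivations $D_i$ show that $c\geq r$.

In case (2), the gradings define homomorphisms $\rho_i\colon\mu_{p^k}\to\Gamma$. The morphism
\[
(\mu_{p^k})^r\to\Omega,\qquad(\gamma_1,\dots,\gamma_r)\mapsto\rho_1(\gamma_1)\cdots\rho_r(\gamma_r)z,
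\]
is injective on tangent spaces. Both schemes are local and Artinian, so it is a closed immersion. The length is thus at least $p^{kr}$.
\end{proof}

\subsection{Divisibility at a good point}

\begin{prop}\label{prop:local}
Let $x\in X$ be $d$-good for $\fo$, and let $V$ be a simple $A_q(x)$-module. Then $p^d$ divides $\dim V$. If $A$ is power-generated, then $p^{kd}$ divides $\dim V$.
\end{prop}
\begin{proof}
\emph{Step 1: the lattice.}
Take $\lambda$ as in Definition \ref{def:good}, and choose $\sigma$ with $\sigma^\ell=\lambda$. Let $as^i\in\hA$ act on $V$ as $\sigma^ia$. For $f\in\hO$, the element $\Fr_\ell(f)$ acts by the scalar $\widehat x(f)\in\fo$. By Lemma \ref{lem:finite}, the image $B_\fo$ of $\hA\otimes_R\fo$ in $\End V$ is a finite $\fo$-module. It is torsion-free, and hence free. By Burnside's theorem it spans $\End V$. Therefore $B=B_\fo\otimes\kappa$ has dimension $(\dim V)^2$.

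The map $\Fr_m$ induces a homomorphism $\nu$ from $\hO$ to the center of $B$, with $\nu(f)^{p^k}=\bar x(f)$. So every point of the spectrum of the center lies over the point $y\colon\hO\to\kappa$ defined by $y(f)^{p^k}=\bar x(f)$. The matrix \eqref{eq:matrix} has the same rank at $y$ as at $\bar x$. After renumbering, $u_1,\dots,u_{2d}$ do not vanish at $y$, and their Hamiltonian vector fields are independent at $y$.

\emph{Step 2: derivations.}
For $1\le i\le2d$, choose a lift $w_i\in\hA$ of $\Fr_m(u_i)$. It is central modulo $\Phi_m$, so $\Phi_m^{-1}\ad w_i$ is a derivation of $\hA$. Since $m<\ell$, the number $\Phi_m(q)$ is nonzero. Hence the derivation $\Phi_m(q)^{-1}\ad w_i$ of $\End V$ is defined and preserves $B_\fo$. Let $D_i$ be its reduction. By (F3),
\[
D_i(\nu(f))=c_m\,\nu(\{u_i,f\}),
\]
and $c_m$ is nonzero in $\kappa$. Lemma \ref{lem:orbit}(1) shows that $p^{2d}$ divides $(\dim V)^2$.

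\emph{Step 3: gradings.}
Now let $A$ be power-generated. Fix $i$ and take $w=w_i=\tilde u_i^{\,m}$. It is a unit in $B_\fo$, because its reduction $\nu(u_i)$ is a unit. For $0\le n<p^k$ consider the operator
\[
P_n=\prod_{a=0}^{n-1}(\mathsf L_w-t^{ma}\mathsf R_w)
\]
on $\hA$. Let $0\le j<k$. Modulo $\Phi_{mp^j}$, any $p^j$ consecutive factors have product $\mathsf L_w^{p^j}-\mathsf R_w^{p^j}$. This vanishes, because $w^{p^j}=\Fr_{mp^j}(u_i)$ is central. So $P_n$ is divisible by $\Phi_{mp^j}^{\lfloor n/p^j\rfloor}$. As $\hA$ is projective over the factorial ring $R$, the operator $P_n$ is divisible by
\[
\Delta_n=\prod_{j=0}^{k-1}\Phi_{mp^j}^{\lfloor n/p^j\rfloor}.
\]
Put $\eta=q^m$, a primitive $p^k$-th root of unity. By \eqref{eq:units}, the number $\Delta_n(q)$ is a unit multiple of $\prod_{a=1}^n(\eta^a-1)$, which is nonzero. It follows that the operators
\[
E_n=\prod_{a=0}^{n-1}\frac{\Ad w-\eta^a}{\eta^n-\eta^a},\qquad0\le n<p^k,
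\]
on $\End V$ preserve $B_\fo$.

The element $w^{p^k}$ acts on $V$ by a scalar. So $\Ad w$ is diagonalizable, with eigenvalues among the $\eta^b$ for $0\le b<p^k$. On the $\eta^b$-eigenspace, $E_n$ acts by the Gaussian binomial coefficient $\binom bn_\eta$. These coefficients form a unitriangular matrix over $\fo$. Thus every eigenprojection of $\Ad w$ is an $\fo$-combination of the $E_n$, and preserves $B_\fo$.

We obtain a $\Z/p^k$-grading of $B_\fo$, and hence of $B$. Its Euler derivation is the reduction of $E_1=(\Ad w-1)/(\eta-1)$, which is a nonzero scalar multiple of $\nu(u_i)^{-1}D_i$. Lemma \ref{lem:orbit}(2) shows that $p^{2kd}$ divides $(\dim V)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:azumaya}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If only finitely many primes divide the level of a quantum Frobenius of $A$, let $N$ be their product. Otherwise $\cO$ is multiplicative at infinitely many primes, by Lemma \ref{lem:mult}. By Lemma \ref{lem:bounded}, the leaves meeting $X^\circ$ have degree at most some $\delta$. Let $N$ be the product of $N_0$ and of the primes excluded in Proposition \ref{prop:good}, for this $\delta$ and all $d\le\frac12\dim X$.

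Let $x\in X^\circ$, let $V$ be a simple $A_q(x)$-module, and let $p^k$ exactly divide $\ell$. The leaf of $x$ contains a $d(x)$-good point $x'$ for $\fo$. We have $A_q(x)\cong A_q(x')$ by Lemma \ref{lem:finite}. Either $k=1$ or $A$ is power-generated, so Proposition \ref{prop:local} shows that $p^{kd(x)}$ divides $\dim V$. This holds for each $p\mid\ell$. An arbitrary finite-dimensional module is treated by taking a composition series.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:azumaya}]
The graded algebras $\hA_q$ and $\hO\otimes\C$ have the same Hilbert series $h(z)$, with a pole of order $2n+1$ at $z=1$. The image of $\Fr_\ell$ has Hilbert series $h(z^\ell)$. So $\hA_q$ has generic rank $\ell^{2n+1}$ over that image. Inverting $s$, we find that $A_q$ has generic rank $\ell^{2n}$ over $X$.

All fibers over $X^\circ$ are isomorphic, so they have dimension $\ell^{2n}$, and $A_q$ is locally free there. By Theorem \ref{thm:main}, each such fiber has a simple module of dimension at least $\ell^n$. It is therefore a matrix algebra.
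\end{proof}

\section{Hamiltonian reduction}\label{sec:red}

Let $G$ be a split connected reductive group. We use integrable modules over Lusztig's form of the quantum group over $R$, whose parameter is a fixed positive power of $t$. A superscript $G$ denotes invariants under this quantum group. We apply Theorem \ref{thm:main} to an algebra of invariants, before imposing any moment map equation. This treats all moment map parameters at once, and does not require flatness of the reduction.

\subsection{Algebras of invariants}

\begin{prop}\label{prop:inv}
Let $\cA$ be a filtered quantization of $\cX$, which is also a filtered algebra in the category of integrable modules. Assume:
\begin{enumerate}
\item each $\cA_{\le i}$ has a good filtration over every residue field of $R$;
\item $\cA/(t-1)$ is smooth over $\Bbbk$ with geometrically connected fibers, and $\cX$ is generically symplectic;
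\item for all large primes $p$ there is a central embedding $\Fr_p$ satisfying (F1)--(F3), equivariant with respect to Lusztig's Frobenius homomorphism.
\end{enumerate}
Then $A=\cA^G$ is a filtered quantization of $X=\cX\dS G$, and its formation commutes with base change. Both $\cA$ and $A$ have a quantum Frobenius of level $p$ for all large primes $p$.
\end{prop}
\begin{proof}
The module $A_{\le i}$ is the kernel of a map of finite projective $R$-modules. This map is given by the divided powers of the Chevalley generators, acting on the zero weight space. Over a field, the dimension of the invariants of a module with a good filtration is determined by its character. So the map has constant rank. Its kernel is therefore a direct summand, and commutes with base change. In particular the quotients $A_{\le i}/A_{\le i-1}$ are projective. The classical Rees algebra of invariants is finitely generated by \cite{Ses}. Thus $A$ is a filtered quantization.

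By equivariance, $\Fr_p$ restricts to the invariants, and (F1)--(F3) are inherited. It remains to prove (F4). For large $p$, the smooth variety $\Spec\cA/(p,t-1)$ is generically symplectic. Its Poisson-central functions have zero differential, so they are $p$-th powers.

Let $a\in A_p$ and $\pi=t-1$. We show by induction on $i\le p-1$ that
\[
a^p=c+\pi^ib,\qquad b,c\in A_p,\quad c\text{ central in }\cA_p.
\]
For $i=0$ take $c=0$. Suppose that this holds for some $i\le p-2$. By the first part of Lemma \ref{lem:mult}, the operator $\ad b$ on $\cA_p$ is divisible by $\pi^{p-i}$, and hence by $\pi^2$. So the class of $b$ modulo $\pi$ is Poisson-central, and equals $f^p$ for some function $f$. The function $f$ is invariant, because $f^p$ is invariant and $G\times\Spec\cA/(p,t-1)$ is reduced. Lift it to an invariant over $\Bbbk$. By (F2), we have $b-\Fr_p(f)\in\pi A_p$. Replacing $c$ by $c+\pi^i\Fr_p(f)$ completes the induction.

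The case $i=p-1$ is (F4) for $A$. The same argument, without invariance, proves (F4) for $\cA$.
\end{proof}

\subsection{Leaves of the quotient}

Let $\cX^\circ\subset\cX$ be the locus where some invariant function does not vanish. Suppose that $\cX^\circ$ is a nondegenerate Poisson $G$-variety with a moment map $\mu\colon\cX^\circ\to G$, in the sense of \cite[Section 2]{GJS}.

A twist turns the Poisson bivector into an invariant quasi-Poisson bivector $\Pi$. It does not change the Hamiltonian vector fields of invariant functions. By \cite[Section 10]{AKM}, the variety $\cX^\circ$ is then quasi-Hamiltonian. We use two standard facts about such varieties \cite[Section 4]{AMM}. The rank of $d\mu_z$ is $\dim\g z$, and $\Pi$ maps the annihilator $(\g z)^\perp\subset T_z^*\cX$ injectively into $\ker d\mu_z$. Comparing dimensions gives an isomorphism
\begin{equation}\label{eq:iso}
\Pi\colon(\g z)^\perp\xrightarrow{\ \sim\ }\ker d\mu_z.
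\end{equation}

\begin{prop}\label{prop:alg}
Every point of $X^\circ=\cX^\circ\dS G$ lies on an algebraic leaf of $X$.
\end{prop}
\begin{proof}
Represent the point by $z\in\cX^\circ$ with closed orbit. Its stabilizer $H$ is reductive. By Luna's slice theorem, the differentials of invariant functions at $z$ span $((\g z)^\perp)^H$. By \eqref{eq:iso}, their Hamiltonian vectors span $(\ker d\mu_z)^H$.

These vector fields are tangent to the algebraic set $W=(\cX^\circ)^H\cap\mu^{-1}(\mu(z))$. The Zariski tangent space of $W$ at $z$ is contained in $(\ker d\mu_z)^H$. So $W$ is smooth at $z$, and the Hamiltonian flows from $z$ fill an analytic neighborhood of $z$ in $W$. The image of this neighborhood in $X$ lies in the leaf and contains an open piece of it. Hence the closure of the image of the component of $W$ through $z$ has the dimension of the leaf. It contains the leaf by analytic continuation.
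\end{proof}

\begin{cor}\label{cor:red}
Under the hypotheses of Propositions \ref{prop:inv} and \ref{prop:alg}, let $\ell$ be a sufficiently large prime. Then for every central moment map parameter $\xi$, each Frobenius quantum Hamiltonian reduction over $\mu^{-1}(\xi)\dS G$ has the DKP property at every point.
\end{cor}
\begin{proof}
By Theorem \ref{thm:main}, the algebra $A_q=(\cA_q)^G$ has the DKP property on $X^\circ$ for all large primes $\ell$. It maps to each quantum Hamiltonian reduction, compatibly with the Frobenius subalgebras. The corresponding map $\mu^{-1}(\xi)\dS G\to X^\circ$ is a closed Poisson embedding \cite[Section 2.2]{GJS}, so it preserves the rank of the bracket. A module over a fiber of the reduction therefore restricts to a module over a fiber of $A_q$, at a point with the same value of $d(x)$.
\end{proof}

\begin{rmk}
If $\mu(z)$ is central, the proof of Proposition \ref{prop:alg} gives $2d(x)=\dim(\ker d\mu_z/\g z)^H$. For a semisimple local system $\rho$ on a closed surface this is $\dim H^1(S,\g_\rho)^H$, which yields the formula in the introduction.
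\end{rmk}

\section{Quantum character varieties}\label{sec:char}

Let $G$ be simple, and let $\cA$ be the moduli algebra of the surface $S$ with a disk removed \cite{BBJ}. We take the quantum parameter to be a power of $t$ for which all $R$-matrices are defined over $R$.

\subsection{The integral form}

As a module, $\cA$ is the $2g$-th tensor power of Lusztig's integral quantized coordinate ring \cite{Lu2}. Its multiplication is obtained from that of the tensor power by inserting $R$-matrices. At $t=1$ it is the coordinate ring of $\cX=G^{2g}$, with the Fock--Rosly bracket.

Filter each tensor factor by the matrix coefficients of modules whose weights $\beta$ satisfy $\langle\beta,2\rho^\vee\rangle\le i$. The $R$-matrices preserve the resulting filtration of $\cA$. The graded pieces are free of finite rank, and are sums of tensor products of dual Weyl modules \cite[Chapter 29]{Lu}. Such tensor products have good filtrations over every field; see \cite[Chapter 27]{Lu} and \cite{Ka,Par}. Classically, the associated graded algebra of each factor is $\bigoplus_\beta\nabla(\beta)\otimes\nabla(-w_0\beta)$. It is finitely generated, because Cartan multiplication is surjective. So $\cA$ is a filtered quantization.

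\subsection{Proof of Theorem \ref{thm:char}}

We use the following results of \cite[Sections 2.4, 4.1 and 4.2]{GJS}, valid for large primes $p$. The tensor power of the map dual to Lusztig's Frobenius homomorphism is a central equivariant embedding of $\C[\cX]$ at a $p$-th root of unity. The bracket induced on its image is a nonzero multiple of the Fock--Rosly bracket. The variety $\cX$ is a nondegenerate Poisson $G$-variety with a moment map, and it has an open leaf.

Lusztig's homomorphism is defined over $R_p$ \cite[Chapter 35]{Lu}. It multiplies weights by $p$, which gives (F1). It sends $E_i^{(n)}$ to $E_i^{(n/p)}$ if $p\mid n$, and to zero otherwise, and likewise for $F_i^{(n)}$. Modulo $(p,t-1)$, these are the formulas for the Frobenius endomorphism of $G$ over $\mathbb F_p$. This gives (F2). The statement about the bracket is (F3).

The hypotheses of Propositions \ref{prop:inv} and \ref{prop:alg} therefore hold, with $\cX^\circ=\cX$. The quantum character variety of $S$ is the reduction of $\cA_q$ at $\xi=1$, so Corollary \ref{cor:red} applies. \qed

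\section{Quantized multiplicative quiver varieties}\label{sec:quiver}

Let $Q$ have no loops, and put $G=\prod_v\mathrm{GL}_{d_v}$. We may assume that all $d_v$ are positive and that $Q$ has an edge.

\subsection{The integral form}

The algebra $\mathcal D_t(\Mat(Q,\dv))$ of \cite{Jo} has generators $x^i_j$ and $\partial^j_i$ for each edge. Replace each $\partial^j_i$ by $y^j_i=(t-t^{-1})\partial^j_i$, and let $\cA$ be the $R$-algebra generated by the $x^i_j$ and $y^j_i$. This rescaling does not change the specializations with $q^2\neq1$.

The defining relations rewrite every monomial as an $R$-combination of ordered monomials, and these are linearly independent \cite{Jo}. At $t=1$, the algebra $\cA$ is the polynomial ring of the space $\cX$ of representations of the doubled quiver. With its degree filtration, $\cA$ is thus a filtered quantization. As a module, its associated graded algebra is a tensor product of quantum matrix algebras. Their homogeneous pieces have good filtrations over every field \cite{Do}. Hence so do the modules $\cA_{\le i}$.

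\subsection{Proof of Theorem \ref{thm:quiver}}

We use the following results of \cite[Sections 2.4 and 5.3--5.6]{GJS}. For odd $m$, raising the generators to the $m$-th power defines a central equivariant embedding $\Fr_m$. In the rescaled generators, the bracket induced on its image is a nonzero multiple of the classical bracket. The domain $\cX^\circ$ of the moment map is a nondegenerate Poisson $G$-variety. Its leaves are the components of the preimages of the dressing orbits. In particular they are algebraic, and one of them is open.

Conditions (F1) and (F2) are immediate on generators, and (F3) holds at prime level. So Propositions \ref{prop:inv} and \ref{prop:alg} apply. Corollary \ref{cor:red} proves part (1).

For part (2), let $\ell$ be a product of sufficiently large primes. The algebra $\cA$ is power-generated. Condition (F4) holds by Proposition \ref{prop:inv}, and (F5) follows from the basis of ordered monomials. It remains to compute $c_m$.

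The corner generators $x,y$ of an edge satisfy $yx-t^2xy\in R$. So the term of highest degree in $[y^m,x^m]$ is $(t^{2m^2}-1)x^my^m$, while that of $\{y,x\}$ is $2xy$. Hence
\[
c_m=\frac{m^2}{t\,\Phi_m'(t)}\in R_m\otimes\Q.
\]
This is a unit of $R_m[1/m]$, because $\Phi_m'$ divides $m$ in $R_m$. Thus $\cA$ has a quantum Frobenius of level $\ell$, and Theorem \ref{thm:main} applies to $\cX^\circ$. \qed

\begin{thebibliography}{AMM}\small
\bibitem[AKM]{AKM} A. Alekseev, Y. Kosmann-Schwarzbach, E. Meinrenken, \emph{Quasi-Poisson manifolds}, Canad. J. Math. 54 (2002).
\bibitem[AMM]{AMM} A. Alekseev, A. Malkin, E. Meinrenken, \emph{Lie group valued moment maps}, J. Differential Geom. 48 (1998).
\bibitem[BBJ]{BBJ} D. Ben-Zvi, A. Brochier, D. Jordan, \emph{Integrating quantum groups over surfaces}, J. Topol. 11 (2018).
\bibitem[BFR]{BFR} S. Baseilhac, M. Faitg, P. Roche, \emph{On the structure and representations of quantum graph algebras at roots of unity}, arXiv:2601.08789.
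\bibitem[BG]{BG} K. A. Brown, I. Gordon, \emph{Poisson orders, symplectic reflection algebras and representation theory}, J. Reine Angew. Math. 559 (2003).
\bibitem[BK]{BK} R. Bezrukavnikov, D. Kaledin, \emph{Fedosov quantization in positive characteristic}, J. Amer. Math. Soc. 21 (2008).
\bibitem[Div]{Div} \emph{Division algebras for quantized character varieties and higher-rank skein unicity on closed surfaces}, arXiv:2612.37464.
\bibitem[DKP]{DKP} C. De Concini, V. Kac, C. Procesi, \emph{Quantum coadjoint action}, J. Amer. Math. Soc. 5 (1992).
\bibitem[DL]{DL} C. De Concini, V. Lyubashenko, \emph{Quantum function algebra at roots of 1}, Adv. Math. 108 (1994).
\bibitem[Do]{Do} S. Donkin, \emph{The $q$-Schur algebra}, Cambridge University Press, 1998.
\bibitem[DP]{DP} C. De Concini, C. Procesi, \emph{Quantum Schubert cells and representations at roots of 1}, in Algebraic groups and Lie groups, Cambridge University Press, 1997.
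\bibitem[FKL]{FKL} C. Frohman, J. Kania-Bartoszynska, T. L\^e, \emph{Unicity for representations of the Kauffman bracket skein algebra}, Invent. Math. 215 (2019).
\bibitem[GJS]{GJS} I. Ganev, D. Jordan, P. Safronov, \emph{The quantum Frobenius for character varieties and multiplicative quiver varieties}, arXiv:1901.11450.
\bibitem[Jo]{Jo} D. Jordan, \emph{Quantized multiplicative quiver varieties}, Adv. Math. 250 (2014).
\bibitem[Ka]{Ka} M. Kaneda, \emph{Based modules and good filtrations in algebraic groups}, Hiroshima Math. J. 28 (1998).
\bibitem[Kr]{Kr} K. Kremnizer, \emph{Proof of the De Concini--Kac--Procesi conjecture}, preprint, 2006.
\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[Lu2]{Lu2} G. Lusztig, \emph{Study of a $\Z$-form of the coordinate ring of a reductive group}, J. Amer. Math. Soc. 22 (2009).
\bibitem[Pa]{Pa} A. N. Panov, \emph{Irreducible representations of quantum solvable algebras at roots of 1}, St. Petersburg Math. J. 15 (2004).
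\bibitem[Par]{Par} J. Paradowski, \emph{Filtrations of modules over the quantum algebra}, Proc. Sympos. Pure Math. 56, Part 2 (1994).
\bibitem[Pr]{Pr} A. Premet, \emph{Irreducible representations of Lie algebras of reductive groups and the Kac--Weisfeiler conjecture}, Invent. Math. 121 (1995).
\bibitem[PS]{PS} A. Premet, S. Skryabin, \emph{Representations of restricted Lie algebras and families of associative $\mathcal L$-algebras}, J. Reine Angew. Math. 507 (1999).
\bibitem[Ro]{Ro} A. Robinson, \emph{Complete theories}, North-Holland, 1956.
\bibitem[Sei]{Sei} A. Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. 16 (1966).
\bibitem[Ses]{Ses} C. S. Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. 26 (1977).
\bibitem[Sev]{Sev} A. Sevostyanov, \emph{Q-W-algebras, Zhelobenko operators and a proof of De Concini--Kac--Procesi conjecture}, preprint, 2021.
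\bibitem[SZ]{SZ} J. Song, W. Zhang, \emph{Quantum symmetric spaces at roots of 1}, arXiv:2610.25624.
\bibitem[Ti]{Ti} A. Tikaradze, \emph{An analogue of the Kac--Weisfeiler conjecture}, preprint.
\end{thebibliography}
\end{document}
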